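# The Rees algebra and the fiber cone of a monomial ideal in two variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $I$ range over the $(x,y)$-primary monomial ideals of $k[x,y]$ generated in one degree. We find all triples consisting of the regularity of the Rees algebra of $I$, the regularity of its fiber cone, and the depth of its fiber cone. This proves one conjecture about these invariants and disproves another.

## 1. Introduction

The powers of an ideal $I$ are recorded by its Rees algebra $\mathcal R(I)$, and their minimal generators by the much smaller fiber cone $\mathcal F(I)$. One would like to know how much is lost in passing from the first ring to the second. For an ideal of finite colength in a polynomial ring, generated in a single degree, Eisenbud and Ulrich [EU] conjectured that the two rings have the same Castelnuovo–Mumford regularity. In two variables, Rossi, Trung and Trung [RTT] described both numbers through the Ratliff–Rush filtration and verified the conjecture for several classes of monomial ideals.

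The recent paper [M] shows that equality can fail even for monomial ideals in $k[x,y]$. The differences reported there are $0,1,2$ and $3$, and every counterexample found there has a Cohen–Macaulay fiber cone. That paper closes with two conjectures about $(x,y)$-primary monomial ideals generated in one degree.

**Conjecture A** [M, Conjecture 9.1]. *If $\mathcal F(I)$ is not Cohen–Macaulay, then $\operatorname{reg}\mathcal R(I)=\operatorname{reg}\mathcal F(I)$.*

**Conjecture B** [M, Conjecture 9.2]. *Every nonnegative integer occurs as $\operatorname{reg}\mathcal R(I)-\operatorname{reg}\mathcal F(I)$.*

Our conventions are as follows. Throughout, $k$ is any field, $S=k[x,y]$ and $\mathfrak m=(x,y)$.

**Definition 1.1.** The *Rees algebra* of $I\subseteq S$ is $\mathcal R(I)=\bigoplus_{n\ge0}I^nt^n$, and the *fiber cone* is $\mathcal F(I)=\mathcal R(I)/\mathfrak m\mathcal R(I)$. Both are graded by the exponent of $t$. The *regularity* of a finitely generated graded module $N$ over a standard graded Noetherian ring $T$ is
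$$\operatorname{reg}N=\max\{n+i : H^i_{T_+}(N)_n\neq0\}.$$

By a *set of degree* $d\ge1$ we mean a subset $A$ of $\{0,\dots,d\}$ containing $0$ and $d$. The ideals under consideration are exactly the ideals
$$I_A=(x^{d-a}y^a : a\in A).$$
We write $nA$ for the set of sums of $n$ elements of $A$, with $0A=\{0\}$, and $c\cdot A$ for $\{ca:a\in A\}$. The ring $\mathcal F(I_A)$ is a two-dimensional domain, so it has depth $1$ or $2$.

Theorem 2.5 lists all the possibilities for the two regularities and this depth. In particular, for each $r\ge2$ one can have $\operatorname{reg}\mathcal F(I)=r$ and $\operatorname{reg}\mathcal R(I)=2r-2$, with either depth. Thus Conjecture B is true and Conjecture A is false. The ideals are built from rational normal curves whose degrees obey a recursion of the kind Sylvester [S] used for unit fractions.

## 2. Main Result

Both regularities can be computed from modules of rank one over the standard graded ring $B=k[X,Y]$, so we treat these first.

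A *fractional monomial ideal* is a nonzero $B$-submodule $\mathfrak a$ of $k[X^{\pm1},Y^{\pm1}]$ generated by finitely many Laurent monomials. Let $p(\mathfrak a)$ be the least exponent of $Y$, and $q(\mathfrak a)$ the least exponent of $X$, among its monomials. Set
$$E_n(\mathfrak a)=\{i\in\mathbb Z : X^{n-i}Y^i\in\mathfrak a\}.$$
This set lies in the interval of integers $[p(\mathfrak a),\,n-q(\mathfrak a)]$.

**Lemma 2.1.** *Let $\mathfrak a$ be a fractional monomial ideal, and put $p=p(\mathfrak a)$, $q=q(\mathfrak a)$. Then $\operatorname{reg}\mathfrak a\le n$ if and only if $p+q\le n$ and $E_n(\mathfrak a)=[p,n-q]$.*

*Proof.* The module $L=X^qY^pB/\mathfrak a$ is killed by a power of $X$ and by a power of $Y$, so it has finite length. Therefore
$$H^0_{B_+}(\mathfrak a)=0,\qquad H^1_{B_+}(\mathfrak a)\cong L,\qquad H^2_{B_+}(\mathfrak a)\cong H^2_{B_+}(B)(-p-q).$$
The last module ends in degree $p+q-2$. Hence $\operatorname{reg}\mathfrak a\le n$ exactly when $p+q\le n$ and $L$ vanishes in all degrees $\ge n$. Since $L$ is generated in degree $p+q$, the second condition may be replaced by $L_n=0$. ∎

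Let $A$ be a set of degree $d$. For $v\in\mathbb Z$ define
$$\mathfrak a_v=\mathfrak a_v(A)=\operatorname{span}_k\{X^{n-i}Y^i : n\ge0,\ i\in\mathbb Z,\ v+di\in nA\}.$$
This is a $B$-module because $0,d\in A$. It is nonzero exactly when $\gcd(A)$ divides $v$. Directly from the definition,
$$\mathfrak a_0=B,\qquad \mathfrak a_{v+d}=XY^{-1}\mathfrak a_v. \tag{1}$$

Part (a) of the next lemma is the decomposition of a simplicial toric ring used by Hoa and Stückrad [HS]. Formulas for $\operatorname{reg}\mathcal R(I)$ also appear in [RTT] and [M]. We prove the version we need.

**Lemma 2.2.** *Let $A$ be a set of degree $d$, let $\delta=\gcd(A)$, and let $I=I_A$. For $v\in\delta\mathbb Z$ the module $\mathfrak a_v$ is a fractional monomial ideal. Write $p_v=p(\mathfrak a_v)$ and $q_v=q(\mathfrak a_v)$.*

*(a) As graded $B$-modules, $\mathcal F(I)\cong\bigoplus_{v=0}^{d-1}\mathfrak a_v$. Hence $\operatorname{reg}\mathcal F(I)=\max_{v\in\delta\mathbb Z}\operatorname{reg}\mathfrak a_v$, and $\mathcal F(I)$ is Cohen–Macaulay if and only if every nonzero $\mathfrak a_v$ is principal.*

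*(b) The regularity of $\mathcal R(I)$ is the maximum of $\operatorname{reg}\mathcal F(I)$ and the numbers*
$$p_v+q_w-1,\qquad v,w\in\delta\mathbb Z,\quad |v-w|=\delta.$$

*Proof.* Let $X$ and $Y$ act on $\mathcal R=\mathcal R(I)$ as $x^dt$ and $y^dt$. Since $(x^{d-a}y^at)^d=X^{d-a}Y^a$, the ideals $\mathcal R_+$ and $(X,Y)\mathcal R$ have the same radical. The local cohomology of $\mathcal R$, and that of $\mathcal F(I)$, may therefore be computed over $B$.

As a $B$-module, $\mathcal R$ is the direct sum of the modules
$$N_j=\bigoplus_{n\ge0}(I^n)_{nd+j}\,t^n\qquad(j\ge0).$$
The subalgebra $N_0$ is isomorphic to $\mathcal F(I)$ and is finite over $B$.

A monomial $x^{nd+j-e}y^e$ lies in $I^n$ exactly when one of $e,e-1,\dots,e-j$ lies in $nA$. Write $e=v+di$ with $0\le v<d$, and send $x^{nd+j-e}y^et^n$ to the monomial $X^{n-i}Y^i$ in a summand indexed by $v$. This gives an isomorphism of graded $B$-modules
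$$N_j\cong\bigoplus_{v=0}^{d-1}(\mathfrak a_{v-j}+\dots+\mathfrak a_v). \tag{2}$$
The case $j=0$, together with (1), proves finite generation and the decomposition in (a). The remaining assertions of (a) follow, since $\mathcal F(I)$ is Cohen–Macaulay exactly when it is free over $B$.

By (1) and (2), $\operatorname{reg}\mathcal R$ is the largest regularity of a sum $\mathfrak a_u+\mathfrak a_{u+\delta}+\dots+\mathfrak a_v$ with $u\le v$ in $\delta\mathbb Z$. In particular it is at least $\operatorname{reg}\mathcal F(I)$.

Fix $n\ge\operatorname{reg}\mathcal F(I)$. By Lemma 2.1, each $E_n(\mathfrak a_v)$ is the nonempty interval $[p_v,n-q_v]$. If $\mathfrak c$ is one of the sums above, then $E_n(\mathfrak c)$ is the union of the corresponding intervals. Its least element is $p(\mathfrak c)$ and its greatest is $n-q(\mathfrak c)$. So $\operatorname{reg}\mathfrak c\le n$ if and only if this union is an interval.

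This happens for all $\mathfrak c$ if and only if it happens for all sums of two neighboring terms. For those, the condition is that $p_v\le n-q_w+1$ whenever $|v-w|=\delta$. This proves (b). ∎

Let $A_1,\dots,A_h$ be sets whose degrees $d_1,\dots,d_h$ are pairwise coprime. Put $d=d_1\cdots d_h$ and $c_j=d/d_j$. We call
$$A_1*\dots*A_h=(c_1\cdot A_1)\cup\dots\cup(c_h\cdot A_h)$$
their *join*. It is a set of degree $d$. Every integer has the form $\sum c_jv_j$, so the next lemma describes all the modules attached to a join.

**Lemma 2.3.** *If $A=A_1*\dots*A_h$ and $v=\sum c_jv_j$, then*
$$\mathfrak a_v(A)=\mathfrak a_{v_1}(A_1)\cdots\mathfrak a_{v_h}(A_h).$$

*Proof.* We have $v+di\in nA$ if and only if $v+di=\sum c_je_j$ for some $e_j\in n_jA_j$ with $\sum n_j=n$. Reducing this equation modulo $d_j$ shows that $e_j=v_j+d_ji_j$ for an integer $i_j$. The equation then says that $i=\sum i_j$. Thus $X^{n-i}Y^i$ lies in $\mathfrak a_v(A)$ exactly when it is a product of monomials $X^{n_j-i_j}Y^{i_j}\in\mathfrak a_{v_j}(A_j)$. ∎

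We use two kinds of factors. The first is $[e]=\{0,1,\dots,e\}$, which defines the rational normal curve of degree $e$. The condition $0\le v+ei\le ne$ gives
$$\mathfrak a_v([e])=\big(X^{\lceil v/e\rceil}\,Y^{-\lfloor v/e\rfloor}\big). \tag{3}$$
The second is obtained by adding one element to a join of two such sets.

**Lemma 2.4.** *Let $a\ge4$ and $b\ge3$ be coprime. Put $C=[a]*[b]$, $g=ab-a-2b$ and $C'=C\cup\{g\}$. Then*
$$\mathfrak a_g(C')=(X),\qquad \mathfrak a_{g+b}(C')=(X^2,XY),$$
*and $\mathfrak a_v(C')=\mathfrak a_v(C)$ if $v$ is congruent to neither $g$ nor $g+b$ modulo $ab$. In particular, every $\mathfrak a_v(C')$ has regularity at most $2$.*

*Proof.* The set $C$ consists of the multiples of $a$ and of $b$ between $0$ and $ab$. Also $g=(a-2)(b-1)-2$ lies strictly between $0$ and $ab$. In each of the identities
$$\begin{aligned}
g+g&=(a-4)b+(b-2)a,\\
g+ja&=(a-2)b+(j-1)a &&(1\le j\le b),\\
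g+jb&=(j-2)b+(b-1)a &&(2\le j\le a),\\
g+b+b&=0+0+(b-1)a,
\end{aligned}$$
the two sides have the same number of summands, and those on the right lie in $C$.

Write an element of $nC'$ as a sum of $n$ elements of $C'$, using $g$ as few times as possible. If $g$ is used, the identities show that it is used once, and that the other summands are $0$ apart from at most one $b$. Hence
$$nC'=nC\cup\{g,g+b\}\qquad(n\ge2).$$
Only the two stated residue classes can therefore change.

Now $g=b(a-2)+a(-1)$ and $g+b=b(a-1)+a(-1)$. Lemma 2.3 and (3) give $\mathfrak a_g(C)=\mathfrak a_{g+b}(C)=(XY)$. Passing to $C'$ adds the monomials $X^n$ with $n\ge1$ to the first module, and those with $n\ge2$ to the second.

For the last assertion, every $\mathfrak a_v(C)$ is principal with a generator of degree at most $2$, and $(X^2,XY)$ has regularity $2$. ∎

**Theorem 2.5.** *Let $I\subseteq k[x,y]$ be an $\mathfrak m$-primary monomial ideal generated in one degree. Put $r=\operatorname{reg}\mathcal F(I)$ and $s=\operatorname{reg}\mathcal R(I)$. Then one of the following holds:*

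*(i) $r=s\in\{0,1\}$ and $\mathcal F(I)$ is Cohen–Macaulay;*

*(ii) $2\le r\le s\le 2r-2$.*

*Conversely, both pairs in (i) occur. Every pair in (ii) occurs for such an ideal with Cohen–Macaulay fiber cone, and also for such an ideal whose fiber cone is not Cohen–Macaulay.*

*Proof.* We first prove the restrictions. Write $I=I_A$ and use the notation of Lemma 2.2, which gives $r\le s$.

Suppose that $0<v<d$ and $\mathfrak a_v\ne0$. The inequalities $0\le v+di\le nd$ force $i\ge0$ and $n-i\ge1$. Thus $p_v\ge0$ and $q_v\ge1$, while $p_v+q_v\le r$ by Lemma 2.1. By (1), we also have $(p_0,q_0)=(0,0)$ and $(p_d,q_d)=(-1,1)$.

If $r=0$, there is no such $v$. Then $\delta=d$ and $\mathcal F(I)\cong B$, and Lemma 2.2(b) gives $s=0$.

If $r\ge1$, then $p_v\le r-1$ and $q_v\le r$ for all $v\in\delta\mathbb Z$ with $0\le v\le d$. By (1), the numbers in Lemma 2.2(b) are unchanged when $v$ and $w$ are both shifted by $d$. Hence $s\le\max\{r,2r-2\}$. When $r=1$, each nonzero $\mathfrak a_v$ with $0<v<d$ has $(p_v,q_v)=(0,1)$ and equals $(X)$ by Lemma 2.1. So $\mathcal F(I)$ is Cohen–Macaulay in that case.

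The sets $[1]$ and $[2]$ give $r=0$ and $r=1$, by (3). It remains to realize the pairs in (ii).

*The Cohen–Macaulay examples.* Let $r\ge2$, let $\eta_1,\dots,\eta_r$ be positive integers, and let $m$ be the number of indices with $\eta_j\ge2$. Define
$$d_j=\eta_j\,d_1\cdots d_{j-1}+1\qquad(1\le j\le r).$$
These numbers are pairwise coprime, and $d_j>\eta_j$. Put $d=d_1\cdots d_r$ and $c_j=d/d_j$. Summing the identities
$$\frac{\eta_j}{d_j}=\frac1{d_1\cdots d_{j-1}}-\frac1{d_1\cdots d_j}$$
and multiplying by $d$ gives
$$\sum_j c_j\eta_j=d-1. \tag{4}$$

Let $A=[d_1]*\dots*[d_r]$, so that $\gcd(A)=1$. For $v=\sum c_jv_j$, Lemma 2.3 and (3) show that $\mathfrak a_v(A)$ is principal, with
$$p_v=-\sum_j\lfloor v_j/d_j\rfloor,\qquad q_v=\sum_j\lceil v_j/d_j\rceil.$$
The degree of its generator is the number of $j$ with $d_j\nmid v_j$. Thus $\mathcal F(I_A)$ is Cohen–Macaulay of regularity $r$.

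By (4), $v+1=d+\sum c_j(v_j-\eta_j)$. Using (1), we obtain
$$p_v+q_{v+1}-1=\sum_j\left(\Big\lceil\frac{v_j-\eta_j}{d_j}\Big\rceil-\Big\lfloor\frac{v_j}{d_j}\Big\rfloor\right), \tag{5}$$
$$p_{v+1}+q_v-1=-2+\sum_j\left(\Big\lceil\frac{v_j}{d_j}\Big\rceil-\Big\lfloor\frac{v_j-\eta_j}{d_j}\Big\rfloor\right). \tag{6}$$

Each summand in (5) is at most $1$, so (5) is at most $r$. The $j$th summand in (6) depends only on $v_j$ modulo $d_j$. For $1\le v_j\le d_j$ it equals $2$ if $v_j<\eta_j$, and $1$ otherwise. So the maximum of (6) is $r+m-2$, and it is attained at $v_1=\dots=v_r=1$. Lemma 2.2(b) yields
$$\operatorname{reg}\mathcal R(I_A)=\max\{r,\ r+m-2\}. \tag{7}$$

Given $(r,s)$ as in (ii), put $m=s-r+2$, so that $2\le m\le r$. Choose $\eta_j=1$ for $j\le r-m$, choose $\eta_{r-1}=3$, and let the remaining $\eta_j$ equal $2$. Then (7) gives $\operatorname{reg}\mathcal R(I_A)=s$.

*The examples that are not Cohen–Macaulay.* Keep this choice of the $\eta_j$. The numbers $a=d_r$ and $b=d_{r-1}$ are both at least $4$. With $C$ and $C'$ as in Lemma 2.4, we have $A=[d_1]*\dots*[d_{r-2}]*C$. Set
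$$A'=[d_1]*\dots*[d_{r-2}]*C'=A\cup\{d-c_{r-1}-2c_r\}.$$
For $v=\sum c_jv_j$, Lemma 2.3 gives
$$\mathfrak a_v(A')=\mathfrak a_{av_{r-1}+bv_r}(C')\cdot\prod_{j\le r-2}\mathfrak a_{v_j}([d_j]). \tag{8}$$

The first factor has regularity at most $2$. The remaining product is principal, with a generator of degree at most $r-2$. So (8) has regularity at most $r$. If we take $av_{r-1}+bv_r=g+b$ and all other $v_j=1$, then (8) equals $X^{r-1}(X,Y)$, which has regularity $r$ and is not principal. Therefore $\mathcal F(I_{A'})$ has regularity $r$ and is not Cohen–Macaulay.

Since $\mathfrak a_v(A)\subseteq\mathfrak a_v(A')$, none of the numbers $p_v,q_v$ increases when $A$ is replaced by $A'$. Lemma 2.2(b) thus gives $\operatorname{reg}\mathcal R(I_{A'})\le s$.

For the reverse inequality, note that $g$ and $g+b$ are both congruent to $-a$ modulo $b$. By (8) and Lemma 2.4, $\mathfrak a_v(A')=\mathfrak a_v(A)$ unless $v_{r-1}\equiv-1\pmod b$. Take $v=\sum c_j$. For $v$ and $v+1$, the coordinate with index $r-1$ is congruent modulo $b$ to $1$ and to $1-\eta_{r-1}=-2$, respectively. Neither is congruent to $-1$, because $b\ge4$. Hence $\mathfrak a_v$ and $\mathfrak a_{v+1}$ are unchanged, and $p_{v+1}+q_v-1=s$ still holds. We conclude that $\operatorname{reg}\mathcal R(I_{A'})=s$. ∎

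**Corollary 2.6.** *For every $e\ge0$ there are two $\mathfrak m$-primary monomial ideals generated in one degree with*
$$\operatorname{reg}\mathcal R(I)-\operatorname{reg}\mathcal F(I)=e,$$
*one having a Cohen–Macaulay fiber cone and the other not. Thus Conjecture B holds and Conjecture A fails. If $e>0$, the least value of $\operatorname{reg}\mathcal F(I)$ at which the difference $e$ occurs is $e+2$, for either kind of fiber cone.*

*Proof.* Apply Theorem 2.5 with $r=e+2$ and $s=2e+2$. The last statement follows from the bound $s\le2r-2$. ∎

**Example 2.7.** Taking every $\eta_j=2$ produces Sylvester's numbers $d_j=3,7,43,1807,\dots$, and (7) gives $s=2r-2$. For $r=3$ the ideal is
$$I=(x^{301},y^{301})^3+(x^{129},y^{129})^7+(x^{21},y^{21})^{43},$$
generated in degree $903$. Its fiber cone is Cohen–Macaulay of regularity $3$. Here $\mathfrak a_{451}=(X^3)$ and $\mathfrak a_{452}=(XY^2)$. Their sum $X(X^2,Y^2)$ has regularity $4$, which is the regularity of $\mathcal R(I)$.

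**Example 2.8.** The choice $(\eta_1,\eta_2,\eta_3)=(2,3,2)$ gives $(d_1,d_2,d_3)=(3,10,61)$. The second construction then yields
$$I=(x^{610},y^{610})^3+(x^{183},y^{183})^{10}+(x^{30},y^{30})^{61}+(x^{243}y^{1587}).$$
Its fiber cone has depth $1$ and regularity $3$, and its Rees algebra has regularity $4$.

Finally, the extremal ideals show how long cancellation can keep failing after the reduction number has been reached. The connection between such failures and regularity is due to [RTT].

**Corollary 2.9.** *For each $r\ge3$ there is an $\mathfrak m$-primary monomial ideal $I$, generated in one degree $d$ and with Cohen–Macaulay fiber cone, such that*
$$I^{r+1}=(x^d,y^d)I^r\qquad\text{and}\qquad I^{2r-2}:I\ne I^{2r-3}.$$

*Proof.* Take the Cohen–Macaulay example of Theorem 2.5 with $s=2r-2$. The first equality holds because $\mathcal F(I)$ is generated over $B$ in degrees at most $r$.

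For $n\ge s$, every summand $\mathfrak c$ in (2) satisfies $E_n(\mathfrak c)=[p(\mathfrak c),n-q(\mathfrak c)]$. So if $i$ and $i+1$ lie in $E_{s+1}(\mathfrak c)$, then $i$ lies in $E_s(\mathfrak c)$. Through (2), this says that
$$I^{s+1}:(x^d,y^d)=I^s. \tag{9}$$

Some summand $\mathfrak c$ has regularity exactly $s$. It contains one of the $\mathfrak a_v$, so $p(\mathfrak c)+q(\mathfrak c)\le r\le s-1$. By Lemma 2.1 there is an integer $i\in[p(\mathfrak c),s-1-q(\mathfrak c)]$ outside $E_{s-1}(\mathfrak c)$. Both $i$ and $i+1$ lie in $E_s(\mathfrak c)$.

Through (2), this integer gives a Laurent monomial $u\notin I^{s-1}$ in $x,y$ such that $ux^d$ and $uy^d$ lie in $I^s$. In particular $u\in S$. Since $uI(x^d,y^d)\subseteq I^{s+1}$, equation (9) shows that $uI\subseteq I^s$. ∎

For the ideal of Example 2.7, this argument gives $u=(xy)^{1355}$.
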